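\documentclass[a4paper]{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\Fl}{\op{Fl}}
\newcommand{\GL}{\op{GL}}
\newcommand{\Ann}{\op{Ann}}
\newcommand{\Pic}{\op{Pic}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\WF}{{\rm W}(F)}
\newcommand{\HH}{{\rm H}}
\newcommand{\B}{{\rm B}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{{\rm e}}
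\newcommand{\p}{{\rm p}}

\begin{document}

\title{Witt-sheaf cohomology of flag varieties via frame bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14F25, 19G12, 57T15}
\keywords{Witt-sheaf cohomology, flag varieties, Gysin sequence, characteristic classes}

\begin{abstract}
We give a short proof of the theorem of Hudson, Matszangosz and Wendt which describes the Witt-sheaf cohomology ring, with all twists, of a partial flag variety of type~A. Up to homotopy, the flag variety is a tower of sphere bundles over the classifying space of its Levi subgroup. Taken two at a time, these sphere bundles are governed by classes which either vanish or are non-zero-divisors, and the presentation can be read off from the Gysin sequences. As in the original work, it follows that the torsion in the integral cohomology of real flag manifolds is killed by~$2$.
\end{abstract}

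\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the computation, due to Hudson, Matszangosz and Wendt \cite{HMW}, of the Witt-sheaf cohomology of partial flag varieties. The theorems below are theirs, and our contribution is the proof.

\textbf{Known computations.} For real flag manifolds, cohomology with $2$ inverted is accessible by the methods of Borel and Cartan \cite{borel,cartan}, cf.~\cite{he}. Witt-sheaf cohomology also sees the prime $2$, and so it controls the torsion in integral cohomology. Before \cite{HMW}, there were results for oriented flag varieties of maximal rank \cite{ananyevskiy}, Grassmannians \cite{wendt}, even real flag manifolds \cite{matszangosz} and complete flags \cite{yang}. More recently, Liu and Liu \cite{liuliu} expressed the cellular $\A^1$-chain complexes of flag varieties through real incidence matrices; for the torsion in type~A they rely on \cite{HMW}. We know of no proof of the general case other than the original one.

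\subsection{$\W$-cohomology of flag varieties: the statements}

Let $F$ be a perfect field of characteristic $\neq 2$. For $D=(d_1,\dots,d_m)$ put
\[
N=\sum_i d_i,\qquad n=\lfloor N/2\rfloor,\qquad q=\sum_i\lfloor d_i/2\rfloor.
\]
The variety $\Fl(D)$ of flags in $\A^N$ with successive quotients of dimensions $d_i$ carries subquotient bundles $\DD_i$ of rank $d_i$. They have Euler classes $\e(\DD_i)$, of degree $d_i$ and twist $\det\DD_i$, and untwisted Pontryagin classes $\p_{2j}(\DD_i)$ of degree $4j$. We write $\p=1+\p_2+\p_4+\cdots$.

\begin{theorem}[{\cite[Theorem 1.1]{HMW}}]\label{thm:untwisted}
There is an isomorphism of graded $\WF$-algebras
\[
\HH^*\bigl(\Fl(D),\W\bigr)\cong
\frac{\WF\bigl[\p_{2j}(\DD_i)\mid 1\le i\le m,\ 1\le j\le\lfloor d_i/2\rfloor\bigr]}{\prod_i\p(\DD_i)=1}
\otimes\Lambda(R_{q+1},\dots,R_n).
\]
The exterior generator $R_l$ has degree $4l-1$, except that $R_n$ has degree $N-1$ if $N$ is even.
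\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HMW}}]\label{thm:main}
The $\Z\oplus\Pic(\Fl(D))/2$-graded algebra
\[
\HH^*_\oplus\bigl(\Fl(D)\bigr)=\bigoplus_{\LL\in\Pic(\Fl(D))/2}\HH^*\bigl(\Fl(D),\W(\LL)\bigr)
\]
is obtained from $\HH^*(\Fl(D),\W)$ by adjoining the classes $\e(\DD_i)$, subject to
\[
\e(\DD_i)=0\quad(d_i\text{ odd}),\qquad
\e(\DD_i)^2=\p_{d_i}(\DD_i)\quad(d_i\text{ even}),\qquad
\prod_i\e(\DD_i)=0.
\]
It is a free $\WF$-module.
\end{theorem}

\subsection{Strategy of the proof}

The proof in \cite{HMW} starts from the known case of Grassmannians. It treats the maximal rank case by establishing K\"unneth and Leray--Hirsch theorems, and then moves from one flag variety to another along sphere bundles. On a flag variety the Euler classes are zero-divisors, so this last step requires their annihilators, which are found by means of Schubert calculus and ideal quotients.

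We start instead from the classifying space of $G=\prod_i\GL_{d_i}$, whose cohomology is a polynomial ring in $q$ variables. Up to homotopy, $\Fl(D)$ is the frame bundle of $\EE=\bigoplus_i\DD_i$ over $\B G$, and we build a frame two vectors at a time. For $N$ odd, the argument runs as follows.
\begin{itemize}
\item Each pair of vectors gives an exact sequence of Gysin type, in which a Pontryagin class of $\EE$ takes the place of the Euler class. These classes appear in the order $\p_{2n}(\EE),\dots,\p_2(\EE)$.
\item The first $n-q$ of them are zero. Each contributes an exterior generator.
\item The remaining $q$ form a regular sequence. Each contributes a relation.
\end{itemize}
For $N$ even, the first step adds a single vector, and $\e(\EE)$ replaces $\p_{2n}(\EE)$. Thus each of these classes has as annihilator either zero or the whole ring. None of the ingredients of the original proof listed above is needed, and Grassmannians come out as a special case.

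\subsection{Origin of the ideas}

Computing the cohomology of a homogeneous space from its fibration over the classifying space of the stabilizer is the classical method of Borel and Cartan. The point here is that it can be carried out over $\WF$, with twists, using only Gysin sequences. This is made possible by Lemma~\ref{lem:odd}, a twisted form of a theorem of Ananyevskiy \cite[Section~7]{ananyevskiy}. Proposition~\ref{prop:BG} is known for one factor \cite{ananyevskiy,levine,wendt}, and its proof is the induction of \cite[Theorem~15.9]{MS}. We include proofs of both. Peng \cite{peng} computed the $\W$-cohomology of Stiefel varieties, the fibers of our tower; he also adds two vectors at a time and finds the multiplication by degree considerations. A similar alternative between vanishing and regular relations occurs in the computations of Witt rings over algebraically closed fields by Zibrowius and Hemmert \cite{zibrowius,hemmert}. The use of the variety of direct sum decompositions, and the topological application in Section~\ref{sec:real}, follow \cite{HMW}.

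\subsection{Structure of the paper}

Sections~\ref{sec:notation} and~\ref{sec:recollection} fix notation and list the standard facts that we use. Section~\ref{sec:spheres} treats sphere bundles and $\B G$. Section~\ref{sec:flags} proves the two theorems, and Section~\ref{sec:real} deduces the consequence for real flag manifolds.

\section{Notation and conventions}\label{sec:notation}

All varieties are smooth over $F$, and pullbacks of bundles and classes are usually left out of the notation. Zero entries of $D$ do not affect $\Fl(D)$, so we assume $d_i>0$, except in Section~\ref{sec:BG}.

For a line bundle $\LL$, the sheaf $\W(\LL)$ is an invertible module over the sheaf $\W$ of Witt rings. A local generator $s$ of $\LL$ gives a local generator $\langle s\rangle$ of $\W(\LL)$, with $\langle us\rangle=\langle u\rangle\langle s\rangle$ for units $u$. The rule $\langle s\rangle^2=1$ makes $\W\oplus\W(\LL)$ a sheaf of commutative rings and identifies $\W(\LL^\vee)$ with $\W(\LL)$.

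Each space $X$ below comes with line bundles $\LL_1,\dots,\LL_m$; in the applications, $\LL_i=\det\DD_i$. For $\gamma\in\Gamma=(\Z/2)^m$ put $\LL_\gamma=\bigotimes_{\gamma_i=1}\LL_i$, and set
\[
A(X)=\HH^*\Bigl(X,\bigotimes_i\bigl(\W\oplus\W(\LL_i)\bigr)\Bigr)
=\bigoplus_{\gamma\in\Gamma}\HH^*\bigl(X,\W(\LL_\gamma)\bigr).
\]
This $\WF$-algebra is graded by the cohomological \emph{degree} and by the \emph{twist} $\gamma$, and it is graded-commutative with respect to the degree. The determinant of each vector bundle we use is identified with some $\LL_\gamma$.

Put $\omega=(1,\dots,1)\in\Gamma$, so that $\Pic(\Fl(D))/2=\Gamma/\langle\omega\rangle$. On $\Fl(D)$, the trivialization $\LL_\omega\cong\det\OO^N$ defines a class $\tau$ of degree $0$ and twist $\omega$ with $\tau^2=1$. It identifies the twists $\gamma$ and $\gamma+\omega$, and the total cohomology ring is
\begin{equation}\label{eq:total}
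\HH^*_\oplus\bigl(\Fl(D)\bigr)=A\bigl(\Fl(D)\bigr)/(\tau-1).
\end{equation}

\section{Recollection on \texorpdfstring{$\W$}{W}-cohomology}\label{sec:recollection}

\subsection{Formal properties and characteristic classes}

Witt-sheaf cohomology is computed by the Gersten complex, and it has the following standard properties. For (H), (E) and (G) see \cite{fasel:memoir,fasel:lectures}. For (P) see \cite{ananyevskiy}, \cite[Sections~3 and~4]{levine} and \cite[Sections~3 and~4]{wendt}.

\begin{itemize}
\item[(H)] A Zariski-locally trivial fibration whose fiber is an affine space induces an isomorphism on $A$.
\item[(E)] A bundle $\EE$ of rank $r$ has an Euler class $\e(\EE)$ of degree $r$ and twist $\det\EE$. It is natural, and multiplicative for direct sums. If a section vanishes transversally along $Z$, then $\e(\EE)$ is the pushforward of $1$ from $Z$, the normal bundle being identified with $\EE|_Z$ by the derivative of the section.
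\item[(G)] For $r\ge1$, let $S(\EE)\to X$ be the \emph{sphere bundle}, that is, the complement of the zero section. There is an exact Gysin sequence of right $A(X)$-modules, natural in $X$:
\[
\cdots\to A(X)\xrightarrow{\e(\EE)}A(X)\to A\bigl(S(\EE)\bigr)\xrightarrow{\partial}A(X)\xrightarrow{\e(\EE)}\cdots.
\]
The map $\partial$ lowers the degree by $r-1$ and changes the twist by $\det\EE$.
\item[(P)] There are natural untwisted classes $\p_{2j}(\EE)$ of degree $4j$, with $\p_0=1$ and $\p_{2j}(\EE)=0$ for $2j>r$. Their sum $\p(\EE)$ is multiplicative in short exact sequences. If $r$ is even, then $\p_r(\EE)=\e(\EE)^2$.
\end{itemize}
The indexing in (P) is that of \cite{HMW}. Conventions for $\p_{2j}$ differ by the sign $(-1)^j$, which we fix by the last identity, in accordance with Theorem~\ref{thm:main}.

Over $S(\EE)$, the tautological section spans a trivial line subbundle of $\EE$, and we write $\EE'=\EE/\OO$ for the quotient. Exterior multiplication by this section identifies $\det\EE'$ with $\det\EE$, and (P) gives $\p(\EE')=\p(\EE)$.

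\subsection{Classifying spaces}

Let $G=\prod_i\GL_{d_i}$ act on a variety $Y$. As usual \cite{totaro,DM}, the cohomology of $[Y/G]$ in degree $j$ is defined to be that of $(Y\times U)/G$, where $U$ is the space of tuples of $d_i\times M$ matrices of full rank and $M\gg j$. In particular, $\B G=[\op{pt}/G]$ is approximated by products of Grassmannians. The result does not depend on $M$ or on the presentation as a quotient. This follows from (H) and the fact that removing a closed subset of codimension $>j+1$ does not change $\HH^j$. The properties above extend to these quotients degree by degree. A \emph{space} will mean a variety or such a quotient.

\section{Sphere bundles and the classifying space of the Levi subgroup}\label{sec:spheres}

\subsection{Bundles of odd rank}

The following lemma contains the only computation with quadratic forms that we need.

\begin{lemma}[cf.\ {\cite[Section 7]{ananyevskiy}}]\label{lem:odd}
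Let $\EE$ be a bundle of rank $2k+1$ on a space $X$, with $k\ge0$. Then $\e(\EE)=0$, and $A(S(\EE))$ is a free $A(X)$-module with basis $1,\e(\EE')$.
\end{lemma}

\begin{proof}
It suffices to show that $u=\partial\e(\EE')\in\HH^0(X,\W)$ is a unit. Indeed, $\partial$ is then onto, so $\e(\EE)=0$, and (G) becomes a short exact sequence which is split by $a\mapsto\e(\EE')u^{-1}a$.

We may assume that $X$ is a variety. Invertibility of a section of $\W$ is a local question, so by naturality we may assume that $X=\op{Spec}F$. Let $v_0,\dots,v_{2k}$ be a basis of $\EE$, with coordinates $x_0,\dots,x_{2k}$. The image $\bar v_0$ of $v_0$ is a section of $\EE'$ which vanishes exactly on the punctured $x_0$-axis $Z$. Where $x_0\ne0$, the bundle $\EE'$ has the basis $\bar v_1,\dots,\bar v_{2k}$, and
\[
\bar v_0=-\sum_{i=1}^{2k}\frac{x_i}{x_0}\,\bar v_i,\qquad
\bar v_1\wedge\dots\wedge\bar v_{2k}=x_0\cdot v_0\wedge\dots\wedge v_{2k}
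\]
under the identification $\det\EE'=\det\EE$. So the section is transversal. With respect to the normal coordinates $x_1,\dots,x_{2k}$ and the generator $v_0\wedge\dots\wedge v_{2k}$, its derivative has determinant $x_0^{1-2k}$, which is $x_0$ modulo squares. By (E), the class $\e(\EE')$ is represented in the Gersten complex by the form $\langle x_0\rangle$ at the generic point of $Z$. Its boundary is the residue of $\langle x_0\rangle$ at $x_0=0$, so $u=\pm1$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $\EE$ have rank $2l+1\ge3$, and put $f=\p_{2l}(\EE)$. The composite $S(\EE')\to S(\EE)\to X$ gives an exact sequence of right $A(X)$-modules
\[
0\to A(X)/(f)\to A\bigl(S(\EE')\bigr)\to\Ann_{A(X)}(f)\to0.
\]
The first map is pullback. The second lowers the degree by $4l-1$ and preserves the twist.
\end{corollary}

\begin{proof}
Put $\epsilon=\e(\EE')$, so that $\epsilon^2=\p_{2l}(\EE')=f$. On $A(S(\EE))=A(X)\oplus\epsilon A(X)$, multiplication by $\epsilon$ sends $a+\epsilon b$ to $fb+\epsilon a$. Its cokernel is $A(X)/(f)$ and its kernel is $\epsilon\Ann(f)$. Now apply (G) to $\EE'$. The map $\partial$ lowers the degree by $2l-1$, removing the factor $\epsilon$ lowers it by $2l$, and the two changes of twist cancel.
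\end{proof}

\subsection{$\W$-cohomology of the classifying space}\label{sec:BG}

In this subsection we allow $d_i=0$. Put $G_D=\prod_i\GL_{d_i}$. We also write $\DD_i$ for the universal bundles on $\B G_D$, and we take $\LL_i=\det\DD_i$.

\begin{definition}
Let $P_D$ be the commutative $\WF$-algebra with generators $\p_{2j}(\DD_i)$ and $\e_i$, for $1\le i\le m$ and $1\le j\le\lfloor d_i/2\rfloor$, and relations
\[
\e_i=0\quad(d_i\text{ odd}),\qquad \e_i^2=\p_{d_i}(\DD_i)\quad(d_i\text{ even}),
\]
where $\p_0=1$. It is graded by degree and twist, with $\e_i$ standing for $\e(\DD_i)$.
\end{definition}

For $d_i>0$ even, the relation merely eliminates $\p_{d_i}(\DD_i)$, so that $\e_i$ is a polynomial variable.

\begin{proposition}\label{prop:BG}
The characteristic classes define an isomorphism $\phi_D\colon P_D\to A(\B G_D)$.
\end{proposition}

\begin{proof}
The map exists by (P) and Lemma~\ref{lem:odd}. We use induction on $N$. For $N=0$, both sides are the group ring $\WF[\Gamma]$. Otherwise choose $i$ with $d_i>0$, and let $D'$ be obtained by lowering $d_i$ by one. The group $G_D$ acts transitively on pairs consisting of a nonzero vector in $\A^{d_i}$ and a complementary hyperplane, with stabilizer $G_{D'}$. Forgetting the hyperplane gives an affine space bundle $\B G_{D'}\to S(\DD_i)$, under which $\DD_i'$ pulls back to the $i$-th universal bundle. So $A(S(\DD_i))=A(\B G_{D'})$ by (H).

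Let $d_i$ be odd. Then $P_{D'}=P_D\oplus\e_iP_D$, and Lemma~\ref{lem:odd} gives the corresponding decomposition of $A(\B G_{D'})$. Thus $\phi_{D'}=\phi_D\oplus\phi_D$, and $\phi_D$ is an isomorphism because $\phi_{D'}$ is.

Let $d_i$ be even. Then $P_{D'}=P_D/(\e_i)$, and we have a commutative diagram
\[
\xymatrix{
0\ar[r]&P_D\ar[r]^-{\e_i}\ar[d]_{\phi_D}&P_D\ar[r]\ar[d]_{\phi_D}&P_{D'}\ar[r]\ar[d]^{\cong}&0\\
0\ar[r]&A(\B G_D)\ar[r]^-{\e(\DD_i)}&A(\B G_D)\ar[r]&A(\B G_{D'})\ar[r]&0
}
\]
with exact top row. The right square shows that $A(\B G_D)\to A(\B G_{D'})$ is onto, so the bottom row is exact by (G). As $\e_i$ has positive degree, the five lemma and induction on the degree show that $\phi_D$ is an isomorphism.
\end{proof}

\section{Computation of the \texorpdfstring{$\W$}{W}-cohomology of flag varieties}\label{sec:flags}

From now on all $d_i$ are positive. Write $G=G_D$ and $P=P_D=A(\B G)$. This is a polynomial ring over $\WF$ in $q$ variables of positive even degree. It is a free module over the subring $P^0=\WF[\p_{2j}(\DD_i)]$, with basis the squarefree monomials in those $\e_i$ for which $d_i$ is even. These monomials have distinct twists, so $P^0$ is the untwisted part of $P$.

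\subsection{The relations form a regular sequence}

Let $\EE=\bigoplus_i\DD_i$ on $\B G$, so that $\p(\EE)=\prod_i\p(\DD_i)$ and $\e(\EE)=\prod_i\e_i$. For $1\le l\le n$ put
\[
f_l=\begin{cases}\e(\EE)&\text{if }2l=N,\\ \p_{2l}(\EE)&\text{otherwise.}\end{cases}
\]
Then
\begin{equation}\label{eq:vanish}
f_l=0\quad\text{for }l>q,
\end{equation}
because $\p(\EE)$ has no terms of degree above $4q$, and because $N>2q$ forces some $d_i$ to be odd. Since $\p_N(\EE)=\e(\EE)^2$ for $N$ even, the ideal $J=(f_1,\dots,f_q)$ is exactly the ideal of the relations $\prod_i\p(\DD_i)=1$ and $\prod_i\e_i=0$.

\begin{lemma}\label{lem:regular}
For $1\le l\le q$, the element $f_l$ is a non-zero-divisor in $P/(f_{l+1},\dots,f_q)$. The $\WF$-module $P/J$ is free.
\end{lemma}

\begin{proof}
The $f_l$ are defined in the polynomial ring $P_\Z$ on the same $q$ variables over $\Z$. At a common zero of $f_1,\dots,f_q$ with coordinates in any field $K$, we have
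\[
\prod_i\bigl(1+\p_2(\DD_i)t+\p_4(\DD_i)t^2+\cdots\bigr)=1\quad\text{in }K[t].
\]
Each factor is therefore $1$, so all $\p_{2j}(\DD_i)$ and hence all $\e_i$ vanish. Thus, for each prime $\ell$, the $f_l$ form a homogeneous system of parameters in $P_\Z/\ell$. Polynomial rings over fields are Cohen--Macaulay, so $f_q,\dots,f_1$ is a regular sequence in $P_\Z/\ell$, cf.~\cite[\S17]{matsumura}.

Put $M_l=P_\Z/(f_{l+1},\dots,f_q)$. Suppose that $M_l$ is free of finite rank over $\Z$ in each degree, as is the case for $l=q$. Multiplication by $f_l$ on $M_l$ is injective modulo every prime. By the elementary divisor theorem, it is a split injection of abelian groups. So it stays injective after tensoring with $\WF$, and its cokernel $M_{l-1}$ is again free. Both claims follow by descending induction on $l$.
\end{proof}

\subsection{The flag variety as a tower of sphere bundles}

Starting from $X_N=\B G$ and $\EE_N=\EE$, define
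\[
X_{r-1}=S(\EE_r),\qquad \EE_{r-1}=\EE_r'\qquad(r=N,\dots,1).
\]
The bundle $\EE_r$ on $X_r$ has rank $r$, determinant $\LL_\omega$ and total Pontryagin class $\p(\EE)$.

\begin{lemma}\label{lem:tower}
There is an isomorphism of $P$-algebras $A(X_1)\cong\HH^*_\oplus(\Fl(D))$ which preserves degrees and reduces twists modulo $\omega$.
\end{lemma}

\begin{proof}
The space $X_0$ parametrizes complete flags in $\EE$ with trivialized subquotients. The frame bundle $G\backslash\GL_N$ of $\EE$ maps to $X_0$, with fiber the unitriangular group. This frame bundle is the variety of decompositions $\A^N=\bigoplus_iV_i$ with $\dim V_i=d_i$. So it also maps to $\Fl(D)$, with fiber the unipotent radical of the parabolic subgroup. Both maps are Zariski-locally trivial and respect the bundles $\DD_i$. Hence $A(X_0)=A(\Fl(D))$ by (H).

The Euler class of the zero bundle $\EE_0$, viewed in twist $\omega$, is the class $\tau$. Lemma~\ref{lem:odd} with $k=0$ gives $A(X_0)=A(X_1)[\tau]/(\tau^2-1)$. Now use \eqref{eq:total}.
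\end{proof}

Put $Y_n=\B G$ and $Y_l=X_{2l+1}$ for $0\le l<n$. For $1\le l\le n$ we have an exact sequence
\begin{equation}\label{eq:step}
0\to A(Y_l)/(f_l)\to A(Y_{l-1})\xrightarrow{\delta_l}\Ann_{A(Y_l)}(f_l)\to0.
\end{equation}
If $2l<N$, this is Corollary~\ref{cor:two} for $\EE_{2l+1}$, and $\delta_l$ lowers the degree by $4l-1$ and preserves the twist. If $2l=N$, it is (G) for $\EE$, and $\delta_l$ lowers the degree by $N-1$ and changes the twist by $\omega$.

\subsection{Proof of Theorems~\ref{thm:untwisted} and~\ref{thm:main}}

We follow the tower from $A(Y_n)=P$ to $A(Y_0)=A(X_1)$.

\smallskip
\emph{Step 1: the generators.} For $l>q$ we have $f_l=0$ by \eqref{eq:vanish}. Choose a homogeneous class $R_l\in A(Y_{l-1})$ with $\delta_lR_l=1$. It is untwisted of degree $4l-1$, unless $2l=N$, when it has twist $\omega$ and degree $N-1$. By \eqref{eq:step}, the classes $1,R_l$ form a basis of $A(Y_{l-1})$ over $A(Y_l)$. Hence $A(Y_{l-1})$ is a free $P$-module on the ordered products $R_I=\prod_{j\in I}R_j$, for $I\subseteq\{l,\dots,n\}$.

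We claim that $R_l^2=0$. This class is untwisted, and its degree is at most $8l-2$ and congruent to $2$ modulo $4$. Suppose that its expansion contains a nonzero term $aR_I$, with $a\in P$ homogeneous. If $N$ is even, then $n\notin I$: some $d_i$ is odd, and $R_n$ is the only generator whose twist has nonzero $i$-th coordinate. So each factor $R_j$ of $R_I$ is untwisted of degree $4j-1$. Then $a$ lies in $P^0$ and has degree divisible by $4$, which gives $|I|\equiv2\pmod4$. But now $\deg R_I\ge(4l-1)+(4l+3)>8l-2$, a contradiction.

The $R_l$ have odd degrees and therefore anticommute, while $P$ is central. We conclude that, as algebras,
\[
A(Y_q)=P\otimes_{\WF}\Lambda,\qquad\text{where }\Lambda=\Lambda(R_{q+1},\dots,R_n).
\]

\emph{Step 2: the relations.} Suppose that $A(Y_l)=P/(f_{l+1},\dots,f_q)\otimes\Lambda$ for some $1\le l\le q$. Since $\Lambda$ is free over $\WF$, Lemma~\ref{lem:regular} shows that $f_l$ is a non-zero-divisor in this ring. By \eqref{eq:step}, pullback gives a ring isomorphism $A(Y_l)/(f_l)\cong A(Y_{l-1})$. Descending induction and Lemma~\ref{lem:tower} yield
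\begin{equation}\label{eq:result}
\HH^*_\oplus\bigl(\Fl(D)\bigr)\cong A(Y_0)=P/J\otimes_{\WF}\Lambda.
\end{equation}
This is a free $\WF$-module by Lemma~\ref{lem:regular}.

\smallskip
\emph{Step 3: the untwisted part.} The ring $\HH^*(\Fl(D),\W)$ corresponds to the twists $0$ and $\omega$ in \eqref{eq:result}, and $\Lambda$ lies in these twists. The part of $P$ of twist $\omega$ is $P^0\e(\EE)$, which is contained in $J$. The untwisted part of $J$ is generated over $P^0$ by the $\p_{2l}(\EE)$ with $l\ge1$, because the untwisted multiples of $\e(\EE)$ are the $P^0$-multiples of $\e(\EE)^2$, which is $\p_N(\EE)$ or $0$. This proves Theorem~\ref{thm:untwisted}. By the descriptions of $P$ and $J$, formula \eqref{eq:result} is then Theorem~\ref{thm:main}.\qed

\begin{example}
For $D=(2,2)$ we have $P=\WF[\e_1,\e_2]$, and the two steps of the tower divide by $f_2=\e_1\e_2$ and $f_1=\e_1^2+\e_2^2$. For $D=(1,1,2)$ we have $P=\WF[\e_3]$, $f_2=0$ and $f_1=\e_3^2$. The first step adjoins a class $R_2$ of degree $3$, and the second gives $\WF[\e_3]/(\e_3^2)\otimes\Lambda(R_2)$.
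\end{example}

\section{Application: singular cohomology of real flag manifolds}\label{sec:real}

For completeness, we recall how the topological result of \cite{HMW} follows.

\begin{corollary}[{\cite[Theorem 1.3]{HMW}}]
For every $D$ and every real line bundle $\LL$ on the real flag manifold $\Fl(D)(\R)$, the torsion subgroup of $\HH^*(\Fl(D)(\R),\Z(\LL))$ is killed by $2$.
\end{corollary}

\begin{proof}
Let $F=\R$ and $X=\Fl(D)$. The first Stiefel--Whitney classes of the $\DD_i$ generate $\HH^1(X(\R),\Z/2)$, so we may take $\LL=\LL_\gamma$. Let $\mathbf{I}\subseteq\W$ be the fundamental ideal. Since $X$ is smooth and paved by affine spaces, the real cycle class map
\[
\HH^j\bigl(X,\mathbf{I}^j(\LL)\bigr)\to\HH^j\bigl(X(\R),\Z(\LL)\bigr)
\]
is an isomorphism \cite[Theorem~5.7]{HWXZ}. For every smooth variety there is an exact sequence \cite[Section~2.4]{wendt}
\[
\op{CH}^{j-1}(X)/2\to\HH^j\bigl(X,\mathbf{I}^j(\LL)\bigr)\to\HH^j\bigl(X,\W(\LL)\bigr)\to0.
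\]
By Theorem~\ref{thm:main}, the third group is free over ${\rm W}(\R)=\Z$. So the torsion of the second group is the image of the first, which is killed by $2$.
\end{proof}

\end{document}
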